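\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
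\theoremstyle{definition}
\newtheorem*{ex}{Example}

\title[Witten's class and effective $r$-spin structures]
{Witten's class and the singularities of the locus of effective $r$-spin structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We express Witten's virtual top Chern class through the locus $S^0$ of $r$-spin structures that have a nonzero section. Over smooth curves, in every codimension, it equals the top Chern class of $-R\pi_*\LL$ minus $r[S^0]$. This solves a problem of Polishchuk. The formula lifts to $K$-theory, and it extends to stable curves with a virtual class in place of $[S^0]$. We also prove an analogue of the Riemann--Kempf singularity theorem for $S^0$. In particular, the theta-null divisor is normal, has rational singularities, and has multiplicity $h^0(L)/2$ at every point.
\end{abstract}
\maketitle

\section{Introduction}

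Choose $g\ge 1$, $r\ge 2$ and $n\ge 0$ with $2g-2+n>0$, together with integers $m_1,\ldots,m_n\ge 0$ and $d$ related by
$$rd+\sum_i m_i=2g-2.$$
Let $\MM$ be the stack of smooth pointed curves $(C,p_1,\ldots,p_n)$ of genus $g$ with a line bundle $L$ and an isomorphism $L^r\simeq\om_C(-\sum m_ip_i)$. Let $\ov\MM$ be its compactification \cite{J}, and put $R=R\pi_*\LL$, where $\LL$ is the universal spin structure. The virtual bundle $-R$ has rank
$$e=g-1-d\ge 0.$$

Witten's class $c_W\in\CH^e(\ov\MM)_\Q$ was constructed algebraically in \cite{PV} and lifted to a class $K_W\in K_0(\ov\MM)$ in \cite{Ch}. It agrees with $c_e(-R)$ wherever $L$ has no sections. Let $S^0\subset\MM$ be the reduced locus where $h^0(L)>0$. Polishchuk \cite{P2} proved that $S^0$ has codimension at least $e$. So on $\MM$ the difference $c_W-c_e(-R)$ is a combination of the components of $S^0$ of codimension $e$. He computed it in six families of examples with $e\le 1$. He then asked for an explanation of the answer, for the case $e\ge 2$, and for a formula on $\ov\MM$.

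To state the solution, let $p:\ov P\to\ov\MM$ be the stack of stable $r$-spin curves with a line in $H^0(C,L)$, and let $P=p^{-1}(\MM)$. The stack $\ov P$ can have excess dimension. In section \ref{ksec} we equip it with a virtual class $[\ov P]^{\red}$ of dimension $\dim\MM-e$ and a virtual structure sheaf $\OO^{\red}$. These restrict to $[P]$ and $\OO_P$. Write $[S^0]$ for the sum of the classes of the components of $S^0$ of codimension $e$.

\begin{thm}\label{mainthm}
(a) In $\CH^e(\MM)_\Q$ one has $c_W=c_e(-R)-r[S^0]$.

\noindent
(b) In $\CH^e(\ov\MM)_\Q$ one has $c_W=c_e(-R)-r\,p_*[\ov P]^{\red}$.

\noindent
(c) In $K_0(\ov\MM)$ one has, for every integer $M\ge e$,
\begin{equation}\label{keq}
K_W=\sum_{j=0}^{M}\Sym^j(R^\vee)-\sum_{j=M-r+1}^{M}p_*\OO^{\red}(j).
\end{equation}
\end{thm}

The class $c^{1/r}$ of \cite{P2} is $(-1)^ec_W$. Thus, for $e=1$ part (a) reads $c^{1/r}-c_1(R)=r[S^0]$. This is the identity suggested at the end of \cite{P2}, including the three cases left open there.

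The construction behind Theorem \ref{mainthm} also controls the geometry of $S^0$. First, it tells us which components occur in $[S^0]$.

\begin{thm}\label{compthm}
The irreducible components of $S^0$ are pairwise disjoint. Each of them has codimension $e$ and satisfies $h^0(L)=1$ generically, except in the following cases, in which all $m_i$ vanish:

\noindent
(i) $r=2$ and $L$ is an even theta-characteristic;

\noindent
(ii) $r\ge 3$, $g=r+1$, the curve is hyperelliptic and $L$ is its $g^1_2$.

\noindent
These exceptional components have codimension $e+1$, and generically $h^0(L)=2$ on them.
\end{thm}

Second, it gives an analogue of the Riemann--Kempf theorem \cite{Ke} in which the curve varies. For $0\neq s\in H^0(L)$ and $t\in H^0(\om_C\otimes L^{-1})$, both $s^r$ and $st$ are holomorphic $1$-forms. Put
$$\mu(s,t)=s^r\cdot d(st/s^r)\in H^0\bigl(C,\om_C^2(\textstyle\sum p_i)\bigr).$$
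This is a cotangent vector to $\MM$.

\begin{thm}\label{singthm}
Let $x=(C,L,p_1,\ldots,p_n)\in S^0$, and put $h^i=h^i(C,L)$.

\noindent
(a) If the component through $x$ is not exceptional, then
$$\mult_xS^0=\sum_{j=0}^{h^0-1}(-r)^j\binom{h^1}{h^0-1-j}.$$

\noindent
(b) If $r=2$ or $h^0\le 2$, then $S^0$ is normal and has rational singularities at $x$. Its tangent cone is reduced and normal, has rational singularities, and is the union of the subspaces $\mu(s,H^0(\om_C\otimes L^{-1}))^\perp$ over all $s\neq0$.

\noindent
(c) Let $r\ge 3$. If $h^0=3$, then $S^0$ is not normal at $x$. If $4\le h^0\le r$, then the normalization of $S^0$ has a non-rational singularity over $x$.
\end{thm}

\begin{cor}\label{thetacor}
For $g\ge3$, the theta-null divisor in the moduli stack of smooth even spin curves is normal and has rational singularities. Let $(C,L)$ be any of its points, and let $s_1,\ldots,s_h$ be a basis of $H^0(L)$. Then the multiplicity at $(C,L)$ is $h/2$. The tangent cone is defined by the Pfaffian of the matrix $(s_i\,ds_j-s_j\,ds_i)$, and this Pfaffian is irreducible.
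\end{cor}

Theorem \ref{mainthm} is proved in section \ref{ksec}, and the remaining statements in section \ref{singsec}. The stack $\ov P$ is cut out in a projective bundle by a section of a vector bundle $E$. The map $s\mapsto s^{r-1}$ forces this section into the kernel of a homomorphism $E\to\OO(r)$. We show that the tail of the complex defining $K_W$ comes from the Koszul complex of this kernel. Its contribution consists of $r$ consecutive twists, which explains the coefficient $r$. Over $\MM$ the section is transversal by the smoothness theorem of \cite{P2}. This determines the normal bundles to the fibers of $p$, and Kempf's method then applies.

Let us comment on earlier work. Reducing a virtual class by a cosection is a technique of Kiem and Li \cite{KL}, and the cosection used here is that of \cite{PV} and \cite{CLL}. The closest results to Theorem \ref{mainthm} are in \cite{CJRS} and \cite{CJR}. There $c_W$ is realized on a logarithmic compactification of the space of sections, where it differs from the standard virtual class by $r$ times a virtual boundary divisor. Section 1 of \cite{CJRS} discusses Polishchuk's problem and announces an approach to it by localization. Our proof uses neither logarithmic geometry nor localization. On the other hand, we do not decompose the boundary part of $[\ov P]^{\red}$ into strata. In particular, we do not prove the conjecture of \cite[Appendix]{PPZ} on the closure of $S^0$.

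For $r=2$ the pairing $\mu$ is the Gaussian map, whose role in the deformation theory of theta-characteristics is well known (see \cite{T1}). The irreducibility of the theta-null divisor is due to Teixidor i Bigas \cite{T2}; for its Pfaffian equation see \cite{SB}. Theorem \ref{compthm} sharpens \cite[Theorem 1.1(b)]{P2}. Generic Brill--Noether properties of strata are studied by other methods in \cite{B}.

\medskip
\noindent
{\it Convention}. The ground field is $\C$. Local properties of stacks refer to \'etale charts. Projective bundles parametrize lines, and $\xi=c_1(\OO(1))$.

\section{Calculations in $K$-theory}\label{ksec}

We first recall the construction of Witten's class from \cite[\S\S 3--5]{Ch}. On $\ov\MM$ the complex $R$ is represented by a map of vector bundles $\de:A\to B$, of ranks $a$ and $b=a+e$. This map comes with a section $\si$ of $\Sym^{r-1}A^\vee\otimes B^\vee$. View $\si$ as a map $A\to B^\vee$, homogeneous of degree $r-1$ on the fibers. It has two properties:
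\begin{equation}\label{sigmaeq}
\langle\si(s),\de(s)\rangle=0\ \text{ for all } s;\qquad
\si(s)\neq 0\ \text{ if } \de(s)=0,\ s\neq 0.
\end{equation}
Contraction with $\de$ plus exterior multiplication by $\si$ is an odd differential on
$$\WW=\La^\bullet B^\vee\otimes\Sym^\bullet A^\vee,$$
where parity is given by the exterior degree. The cohomology of $\WW$ is coherent, and
\begin{equation}\label{defeq}
K_W=[H^{\mathrm{even}}(\WW)]-[H^{\mathrm{odd}}(\WW)],\qquad
c_W=\ch(K_W)\,\td(B)/\td(A).
\end{equation}
The second class equals the one defined in \cite{PV}, and it has pure codimension $e$. In \eqref{keq} we use the notation
$$\Sym^j(R^\vee)=\sum_i(-1)^i[\La^iB^\vee\otimes\Sym^{j-i}A^\vee].$$
Theorem \ref{mainthm} is immediate for $a=0$, so assume $a\ge1$.

Let $q:\PP(A)\to\ov\MM$ be the projection and put $E=q^*B(1)$. Then $\de$ gives a section $u$ of $E$ whose zero scheme is $\ov P$, and $\si$ gives a homomorphism $\si:E\to\OO(r)$. By \eqref{sigmaeq} we have $\si(u)=0$, and the open substack $U=\{\si\ne0\}$ contains $\ov P$. On $U$ we obtain an exact sequence of vector bundles
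\begin{equation}\label{Geq}
0\to G\to E\xrightarrow{\ \si\ }\OO(r)\to 0,
\end{equation}
and $u$ is a section of $G$. Let $\Kos=(\La^\bullet G^\vee,\iota_u)$ be its Koszul complex. We define
$$\OO^{\red}=\sum_i(-1)^i[\mathcal H^i(\Kos)]$$
in the Grothendieck group of coherent sheaves on $\ov P$. We define $[\ov P]^{\red}$ to be the localized top Chern class of $(G,u)$, as in \cite[\S14.1]{F}.

The latter class does not depend on the choice of $(A,B,\de,\si)$. Indeed, it is the part of dimension $\dim\MM-e$ in
$$c(G)\cap s(\ov P,\PP(A))=
\frac{c(-p^*R(1))}{(1+r\xi)\,c(p^*T_{\ov\MM})}\cap c_F(\ov P),$$
where $c_F$ is Fulton's canonical class \cite[Example 4.2.6]{F}.

\begin{lem}\label{translem}
Over $\MM$ the section $u$ of $G$ is transversal to the zero section. Hence $[\ov P]^{\red}|_P=[P]$ and $\OO^{\red}|_P=[\OO_P]$.
\end{lem}

\begin{proof}
If $d<0$ then $P$ is empty. Otherwise, let $\MM^{\eff}$ be the stack of smooth pointed curves with an effective divisor $D$ such that $rD+\sum m_ip_i$ is canonical. By \cite[Theorem 1.1(a)]{P2} it is smooth of pure dimension $2g-2+d+n=\dim\MM-e$.

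An object of $P$ is a family of spin curves with a line bundle $\mathcal N$ on the base and a fiberwise nonzero map $\pi^*\mathcal N\to L$. Taking the divisor of zeroes defines a morphism $P\to\MM^{\eff}$. For an object of $\MM^{\eff}$ we can write $\om(-rD-\sum m_ip_i)=\pi^*\mathcal Q$, and a lift to $P$ is the same as an $r$-th root $\mathcal N$ of $\mathcal Q$. So $P$ is a gerbe over $\MM^{\eff}$, banded by the $r$-th roots of unity. Thus, the zero scheme of $u$ over $\MM$ is smooth of dimension $\dim\MM-e=\dim\PP(A)-\rk G$.
\end{proof}

Now consider the following unbounded complex on $\PP(A)$:
$$\KK=\bigoplus_{l\in\Z}\bigoplus_{i=0}^b\La^iE^\vee(rl),\qquad \partial=\iota_u+\si\wedge.$$
Here $\La^iE^\vee(rl)$ has degree $2l-i$, so each degree contains finitely many summands. The operator $\iota_u$ preserves $l$, and $\si\wedge$ raises it by one. The summands with $l>l_0$ therefore form a subcomplex $\KK_{>l_0}$. Denote the quotient by $\KK_{\le l_0}$.

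\begin{lem}\label{exactlem}
The complex $\KK$ is exact. The cohomology of $\KK_{\le l_0}$ is supported on $\ov P$, and $\KK_{\le l_0}|_U$ is quasi-isomorphic to $\Kos(rl_0)[-2l_0]$.
\end{lem}

\begin{proof}
Near a point where $u\ne0$, choose a section $\alpha$ of $E^\vee$ with $\alpha(u)=1$. Then $\alpha\wedge$ is a contracting homotopy of $\KK$. It preserves $l$, so it also contracts $\KK_{\le l_0}$. Near a point of $U$, choose a section $w$ of $E(-r)$ with $\si(w)=1$. Then $\iota_w$ contracts $\KK$. These two cases cover $\PP(A)$, which proves the first two assertions.

On $U$, project $\KK_{\le l_0}$ to the summands with $l=l_0$ and apply $E^\vee\to G^\vee$. This is a chain map to $\Kos(rl_0)[-2l_0]$. Filter both complexes by $j=i+l_0-l\ge 0$. This number is preserved by $\si\wedge$ and lowered by $\iota_u$. On the $j$-th graded piece the map is a quasi-isomorphism, because \eqref{Geq} gives an exact sequence
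\begin{equation}\label{reseq}
0\to\OO(-rj)\to\cdots\to\La^{j-1}E^\vee(-r)\to\La^jE^\vee\to\La^jG^\vee\to0.
\end{equation}
The filtrations are finite in each degree, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of part (c) of Theorem \ref{mainthm}]
We have a decomposition $\WW=\bigoplus_{j=0}^{r-1}\WW_j$ into the complexes
$$\WW_j=\bigoplus_{l\ge0}\bigoplus_i\La^iB^\vee\otimes\Sym^{j+rl-i}A^\vee,$$
graded by $2l-i$. Fix $l_0$ with $rl_0\ge b$. The quotient of $\WW_j$ formed by the terms with $l\le l_0$ is a bounded complex. Its class is $\sum_{l=0}^{l_0}\Sym^{j+rl}(R^\vee)$.

The subcomplex formed by the terms with $l>l_0$ is $q_*(\KK_{>l_0}(j))$. The complex $\KK_{>l_0}(j)$ is bounded below, and its terms are positive twists of bundles pulled back from $\ov\MM$. Hence this direct image equals the derived one. By Lemma \ref{exactlem} we have $\KK_{>l_0}\simeq\KK_{\le l_0}[-1]$, and so the cohomology of the subcomplex has class $-p_*\OO^{\red}(j+rl_0)$. Summing over $j$ proves \eqref{keq} for $M=rl_0+r-1$.

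It remains to show that the right hand side of \eqref{keq} is the same for $M$ and $M-1$ whenever $M>e$. The kernel of $\KK_{\le0}\to\KK_{\le-1}$ is the Koszul complex of $(E,u)$. Hence, by Lemma \ref{exactlem},
$$p_*\OO^{\red}(M)-p_*\OO^{\red}(M-r)=\sum_{i=0}^b(-1)^i[\La^iB^\vee\otimes Rq_*\OO(M-i)].$$
For $M>e$ we have $M-i>e-b=-a$. Thus $Rq_*\OO(M-i)=\Sym^{M-i}A^\vee$, which is zero for $M<i$. So the sum equals $\Sym^M(R^\vee)$, as required.
\end{proof}

\begin{proof}[Proof of parts (a) and (b) of Theorem \ref{mainthm}]
Take $M=e$ in \eqref{keq}. We compute the lowest terms of the Chern characters of the two sums.

Let $\alpha_i$ and $\beta_i$ be the Chern roots of $A$ and $B$. The Chern character of the first sum is the coefficient of $t^e$ in
$$\frac{1}{1-t}\cdot\frac{\prod_i(1-t\exp(-\beta_i))}{\prod_i(1-t\exp(-\alpha_i))}
=\sum_{k\ge0}\gamma_k\,t^k(1-t)^{e-1-k}.$$
Here we substituted $w=t/(1-t)$ into the expansion
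$$\sum_k\gamma_kw^k=\frac{\prod_i(1+w(1-\exp(-\beta_i)))}{\prod_i(1+w(1-\exp(-\alpha_i)))}.$$
The terms with $k<e$ are polynomials of degree at most $e-1$ in $t$, and those with $k>e$ are divisible by $t^{e+1}$. So the coefficient is $\gamma_e$. This equals $c_e(B-A)=c_e(-R)$ plus terms of higher codimension.

For the second sum we may pull back to a finite flat cover of $\ov\MM$ by a smooth projective scheme \cite{KV}. Such a pull-back is injective on rational Chow groups and commutes with our constructions. The Riemann--Roch transformation $\tau$ sends $\OO^{\red}(j)$ to
$$\exp(j\xi)\,\td(T_{\PP(A)})\,\td(G)^{-1}\cap[\ov P]^{\red}$$
(see \cite[\S3]{FG}), and it commutes with proper push-forward. Hence $\ch(p_*\OO^{\red}(j))$ equals $p_*[\ov P]^{\red}$ plus terms of higher codimension, for every $j$. The sum has $r$ terms, so (b) follows from \eqref{defeq}.

Finally, $P$ is smooth of dimension $\dim\MM-e$, and the fibers of $p$ are projective spaces. So each component of $P$ either maps birationally onto a component of $S^0$ of codimension $e$, or has an image of smaller dimension. Since the fibers are connected, distinct components have disjoint images. Therefore $p_*[P]=[S^0]$, and (a) follows from (b) and Lemma \ref{translem}.
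\end{proof}

\section{Singularities}\label{singsec}

\subsection{The normal bundle to a fiber}

Fix $x\in S^0$ and replace $\MM$ by a small \'etale neighborhood $X$ of $x$. Put $T=T_xX$ and $k=h^0-1$. Near $x$ the map $\de$ is the direct sum of an isomorphism and a map vanishing at $x$. Discard the first summand and restrict $\si$ to the second. This preserves both \eqref{sigmaeq} and $P$. So we may assume that
$$\de(x)=0,\qquad A_x=H^0(L),\qquad B_x=H^1(L).$$
The scheme-theoretic fiber $F=p^{-1}(x)$ is now $\PP(A_x)\simeq\PP^k$. After shrinking $X$ we have $U=\PP(A)$, and $P$ is connected. For $v\in T$ let $\de_v:H^0(L)\to H^1(L)$ be the derivative of $\de$ along $v$.

\begin{lem}\label{normallem}
The normal bundle $N$ of $F$ in $P$ fits into an exact sequence
\begin{equation}\label{Neq}
0\to N\to T\otimes\OO_F\to G|_F\to0.
\end{equation}
Its total space is $\{([s],v):\de_v(s)=0\}$, and
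\begin{equation}\label{segreeq}
c(N)^{-1}=\frac{(1+\xi)^{h^1}}{1+r\xi}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{translem}, the map $du:T_{\PP(A)}|_P\to G|_P$ is surjective with kernel $T_P$. Restrict to $F$ and divide by $T_F$ to get \eqref{Neq}. At the point $[s]$ the second map of \eqref{Neq} is $v\mapsto\de_v(s)$. Formula \eqref{segreeq} follows from \eqref{Neq} and \eqref{Geq}.
\end{proof}

The next computation is implicit in \cite[\S2]{P2}.

\begin{lem}\label{petrilem}
Up to a universal sign, $\langle\de_v(s),t\rangle=\frac1r\langle v,\mu(s,t)\rangle$ under Serre duality.
\end{lem}

\begin{proof}
Represent $v$ by a \v Cech cocycle of vector fields, for a covering whose overlaps avoid the marked points. The class $\de_v(s)$ is the obstruction to extending $s$ to first order. It is represented by the Lie derivatives of $s$ along these vector fields.

In a local coordinate on an overlap, write $v=\phi\,\partial_z$, $s=f\,(dz)^{1/r}$ and $t=h\,(dz)^{1-1/r}$. Then $\mu(s,t)=(fh'-(r-1)f'h)\,dz^2$. The product of $t$ with the Lie derivative of $s$ is
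$$\Bigl(\phi f'+\frac1r\phi'f\Bigr)h\,dz=\frac1r\,d(\phi fh)-\frac1r\,\phi\,(fh'-(r-1)f'h)\,dz.$$
The first term on the right contributes nothing, since $d:H^1(\OO_C)\to H^1(\om_C)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compthm}]
We saw above that the components of $P$ have disjoint images. Let $x$ be a general point of one of these images. By generic smoothness $N$ is trivial, so \eqref{segreeq} gives
$$(1+\xi)^{h^1}=1+r\xi\quad\text{in }\Z[\xi]/(\xi^{k+1}).$$
If $k=0$, the image has codimension $e$. If $k\ge1$, then $h^1=r$, and since $\binom r2\ne0$ we must have $k=1$. In this case the image has codimension $e+1$, and $e=r-2$. From $2g-2=2d+2e$ we get
$$\sum m_i=(r-2)(2-d).$$
A pencil on a curve of positive genus has degree $d\ge2$. Hence all $m_i$ vanish, and $r=2$ or $d=2$. These are the cases (i) and (ii).

Conversely, the locus (i) is open and closed in $S^0$, because the parity of $h^0$ is locally constant. The preimage in $P$ of the locus (ii) is closed of dimension $2g+n=\dim P$, so it is a union of components. On both loci $h^0\ge2$.
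\end{proof}

\begin{proof}[Proof of part (a) of Theorem \ref{singthm}]
The map $P\to S^0$ is proper and birational. By the birational invariance of Segre classes \cite[\S\S4.2--4.3]{F}, we have $\mult_xS^0=\int_Fc(N)^{-1}$. Now expand \eqref{segreeq}.
\end{proof}

\subsection{Rationality}

\begin{lem}\label{vanlem}
If $r=2$ or $k\le1$, then $H^i(F,\La^jG^\vee)=0$ for $i\ge\max(j,1)$.
\end{lem}

\begin{proof}
Restrict \eqref{reseq} to $F$. The term $\La^{j-l}E^\vee(-rl)$ becomes a sum of copies of $\OO(-j-(r-1)l)$. Suppose $H^i(F,\La^jG^\vee)\neq0$ with $i\ge1$. Then this line bundle has nonzero $H^{i+l}$ for some $l\ge0$. This forces $i+l=k$ and $j+(r-1)l\ge k+1$, so
$$j-i+(r-2)l\ge1.$$
If $k\le1$ then $l=0$. Under either hypothesis we get $j>i$.
\end{proof}

\begin{proof}[Proof of part (b) of Theorem \ref{singthm}]
By \eqref{Neq}, the bundle $\Sym^mN^\vee$ has a left resolution with terms $\La^jG^\vee|_F\otimes\Sym^{m-j}T^\vee$. So Lemma \ref{vanlem} shows that for all $m\ge0$,
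\begin{equation}\label{kempfeq}
H^{>0}(F,\Sym^mN^\vee)=0,\qquad
\Sym^mT^\vee\twoheadrightarrow H^0(F,\Sym^mN^\vee).
\end{equation}

Let $\mathfrak m$ be the ideal of $x$ and put $I=\mathfrak m\OO_P$. Then $I^m/I^{m+1}=\Sym^mN^\vee$. By \eqref{kempfeq} and the theorem on formal functions, $R^ip_*\OO_P=0$ near $x$ for $i>0$. Moreover, the completion of $p_*\OO_P$ at $x$ is $\Gamma=\varprojlim H^0(\OO_P/I^m)$.

Filter $\Gamma$ by the kernels $\Gamma_m$ of the projections to $H^0(\OO_P/I^m)$. The vanishing in \eqref{kempfeq} gives $\Gamma_m/\Gamma_{m+1}=H^0(F,\Sym^mN^\vee)$. Hence $\widehat\OO_{X,x}\to\Gamma$ is surjective on associated graded rings. Both rings are complete, so $\widehat{\mathfrak m}^m$ maps onto $\Gamma_m$ for every $m\ge0$.

In particular, $\OO_X\to p_*\OO_P$ is surjective near $x$. Its kernel is the ideal of $S^0$, because $P$ is reduced. Thus $Rp_*\OO_P=\OO_{S^0}$ near $x$. Since $P$ is smooth, $S^0$ is normal. By \cite[Theorem 1]{Ko}, a variety $Y$ has rational singularities if $\OO_Y\to Rf_*\OO_Z$ has a left inverse for some morphism $f:Z\to Y$ with $Z$ smooth. So $S^0$ has rational singularities, also when $p$ is not birational.

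The equality of the two filtrations identifies the tangent cone with
$$\Spec\bigoplus_m H^0(F,\Sym^mN^\vee)=\Spec H^0(N,\OO_N).$$
This is a normal variety. By \eqref{kempfeq} it is the image of the proper map $N\to T$, and $H^{>0}(N,\OO_N)=0$. So it has rational singularities by the same criterion. Lemmas \ref{normallem} and \ref{petrilem} give the stated description of the image.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thetacor}]
The first assertion is Theorem \ref{singthm}(b). Here $h^0=h^1=h$ is even and $\dim P=\dim X$. The tangent cone is a reduced irreducible hypersurface in $T$. The fibers $\PP(\ker\de_v)$ of $N$ over its general points are therefore lines. Hence its degree is $\int_F\xi\, c(N)^{-1}=a_{h-2}$, where
$$\sum_j a_j\xi^j=\frac{(1+\xi)^h}{1+2\xi}.$$
We have
$$a_{h-1}=\sum_{j\ge0}(-2)^j\binom h{j+1}=\frac{1-(-1)^h}2=0,\qquad a_{h-1}+2a_{h-2}=h.$$
So the degree is $h/2$. By Lemma \ref{petrilem}, the map $\de_v$ is a nonzero multiple of the skew-symmetric matrix $\langle v,s_i\,ds_j-s_j\,ds_i\rangle$. Its Pfaffian has degree $h/2$ and vanishes exactly on the cone. It is therefore the reduced equation of the cone.
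\end{proof}

\begin{proof}[Proof of part (c) of Theorem \ref{singthm}]
We have $2\le k\le r-1$. Since $h^0=2$ everywhere on the locus (ii) of Theorem \ref{compthm}, the map $P\to S^0$ is birational. So $P$ is a resolution of the normalization $\Spec p_*\OO_P$ of $S^0$.

The complex $\Kos$ resolves $\OO_P$, and its differential vanishes on $F$. Base change for $q$ gives
\begin{equation}\label{toreq}
Rp_*\OO_P\otimes^{L}_{\OO_X}\C(x)\simeq\bigoplus_jR\Gamma(F,\La^jG^\vee)[j].
\end{equation}
The dual of \eqref{Geq} restricts to $0\to\OO(-r)\to\OO(-1)^{h^1}\to G^\vee|_F\to0$. Therefore
$$H^{k-1}(F,G^\vee)\simeq H^k(\PP^k,\OO(-r))\ne0,\qquad H^k(F,G^\vee)=0.$$

If $k\ge3$, then \eqref{toreq} has cohomology in the positive degree $k-2$. So some higher direct image of $\OO_P$ is nonzero at $x$.

If $k=2$, then \eqref{toreq} has no cohomology in positive degrees. By Nakayama's lemma the higher direct images vanish at $x$. The fiber of $p_*\OO_P$ at $x$ then contains $H^0(\OO_F)\oplus H^1(F,G^\vee)$, so it has dimension at least $2$. Hence $p_*\OO_P\ne\OO_{S^0}$, and $S^0$ is not normal at $x$.
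\end{proof}

\begin{ex}
On a smooth plane curve of degree $r+3$, the bundle $\OO(1)$ is an $r$-spin structure with $h^0=3$ and $h^1=\binom{r+1}2$. Plane quintics give smooth points of $S^0$. Plane sextics give non-normal points of multiplicity $15-18+9=6$.
\end{ex}

\section{Complements}

\subsection{Porteous' formula}

By \eqref{Geq}, the localized top Chern class of $(E,u)$ is $r\xi\cap[\ov P]^{\red}$. Also, $q_*(\xi^{i-1}c_b(E))=c_{e+i}(B-A)$. Hence
$$c_{e+i}(-R)=r\,p_*\bigl(\xi^i\cap[\ov P]^{\red}\bigr)\qquad(i\ge1).$$
Theorem \ref{mainthm}(b) says that Witten's class is exactly the error in this formula at $i=0$. For $r=2$, a relation between these Chern classes and the Segre classes of the cone of spin sections is due to Holmes, Politopoulos and Sauvaget; see the account in \cite{BPV}.

When some $m_i$ equals $r-1$, the class $c_W$ vanishes by \cite{P1}. We obtain the following formula for the class of $S^0$.

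\begin{cor}
If $m_i=r-1$ for some $i$, then $[S^0]=\frac1r\,c_e(-R)$ in $\CH^e(\MM)_\Q$.
\end{cor}

\subsection{Theta constants}

Let $g\ge2$ and $\alpha,\beta\in\mathbb R^g$, and regard the theta constant $\theta[\alpha,\beta]$ as a function on Teichm\"uller space. The characteristic determines a family of line bundles $L=\kappa\otimes\rho$. Here $\kappa$ is a theta-characteristic and $\rho$ is a flat unitary line bundle with constant monodromy.

\begin{prop}
Assume that $[\alpha,\beta]$ is not an odd half-integer characteristic. Then $\theta[\alpha,\beta]$ vanishes at each marked curve $C$ to order exactly $h^0(C,L)$. Its reduced zero set is normal and has rational singularities. Its divisor is reduced if the characteristic is not half-integer, and is twice a reduced divisor otherwise.
\end{prop}

The multiplicity two in the half-integer case is known (see \cite{SB}).

\begin{proof}
Near $C$, represent $R\pi_*L$ by a square matrix $\de$ of size $h=h^0(C,L)$ that vanishes at $C$. By Riemann's theorem, $\theta[\alpha,\beta]$ is a unit times $\det\de$. For an even half-integer characteristic everything now follows from Corollary \ref{thetacor}, since $\det\de_v$ is the square of the Pfaffian.

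In the remaining case $\rho^2$ is nontrivial. Define $E$, $u$, $P$ and $F$ from $\de$ as before. The proof of Lemma \ref{petrilem} works in flat frames of $\rho$, with $\mu(s,t)=s\,\nabla t-t\,\nabla s$. If this vanishes and $s\neq0$, then $t/s$ is a flat section of $\rho^{-2}$, so $t=0$. Hence $u$ is a transversal section of $E$ itself along $F$, and \eqref{Neq} holds with $E$ in place of $G$.

Now the arguments of section \ref{singsec} apply, with Grauert's comparison theorem in place of formal functions. Since $c(N)^{-1}=(1+\xi)^h$, a general fiber is a point, so $P$ is a resolution of the reduced zero set. The multiplicity of this set is $\binom h{h-1}=h$. Lemma \ref{vanlem} is immediate for $E|_F=\OO(1)^h$. So the zero set is normal with rational singularities, and its tangent cone is the set $\{\det\de_v=0\}$. In particular, $\det\de_v$ is not identically zero. Thus $\det\de$ has order exactly $h$, and it is a reduced equation.
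\end{proof}

\end{document}
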